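\documentclass[letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor={blue},linkcolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eqstack}[1]{\stackrel{\textup{(#1)}}{=}}
\newcommand{\geqstack}[1]{\stackrel{\textup{(#1)}}{\geq}}

\begin{document}

\title[A short proof of severe DPM inconsistency]{A short proof of severe
inconsistency for Dirichlet process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Dirichlet process mixture of unit-variance normals is fitted to standard
normal data, the posterior probability of a single cluster tends to $0$, although
the data come from a single component. Miller and Harrison proved this using the
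strong law of large numbers for U-statistics. In this note, we prove it from the
beta integral and the variance of a product of independent random variables,
without any law of large numbers. The proof covers every concentration parameter
and gives a rate. Separately, we show that the convergence holds almost surely,
and at a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

A Dirichlet process mixture (DPM) can estimate a density well \cite{GV} while
giving a wrong answer about the number of mixture components behind it. The basic
example is due to Miller and Harrison \cite{MH13}. They fit a DPM of unit-variance
normals, with a standard normal prior on the means, to i.i.d.\ standard normal
data. Their main theorem \cite[Theorem 4.1]{MH13} says that the posterior
probability of one cluster converges to $0$ in probability. They call this
\emph{severe inconsistency}.

Their proof sorts the two-cluster partitions by the size $k$ of one cluster. Each
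$k$ gives a U-statistic, to which they apply Hoeffding's strong law
\cite{Hoeffding}. They then truncate the sum over $k$, let the sample size grow,
and remove the truncation by comparison with the harmonic series.

In this note, we give a shorter and more elementary proof. Writing the prior
weights as beta integrals turns the whole sum over two-cluster partitions into an
integral of one product of independent factors, and the variance of that product
can be read off. No U-statistics, limit theorems or iterated limits are needed.

Two things are kept from \cite{MH13}: the comparison of two clusters with one, and
the one-line bounds in Equation \ref{equation:bounds} below. The other ingredients
are familiar in other contexts. Integrating over a cluster's frequency is standard
for exchangeable partitions \cite{Pitman}. That a small contamination of a normal
sample cannot be detected is a basic fact of sparse mixture detection
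\cite{Ingster,CaiWu}. Bounding a marginal likelihood from below by integrating
only near the truth is a standard step in posterior asymptotics
\cite[Lemma 8.1]{GGV}.

Later work has mostly pursued generality, and we know of no simplification of the
original proof. Miller and Harrison \cite{MH14} show for a wide class of models
that the posterior probability of the true number stays away from $1$. Yang et al.\
\cite{Yang} bound the posterior odds of consecutive numbers of clusters from
below, by a constant when the base measure is normal. Ascolani et al.\ \cite{ALRZ}
show that a prior on the concentration parameter can restore consistency. For base
measures with compact support, Ascolani \cite{Ascolani} uses empirical process
theory to bound the marginal likelihood from below (see also \cite{HRR}), and
deduces that the number of clusters grows logarithmically when the concentration
parameter is large enough.

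Section \ref{section:setup} fixes the model, and Section \ref{section:proof}
contains the complete new proof. Section \ref{section:as}, which that proof does
not use, strengthens the conclusion to almost sure convergence.

\section{Setup}
\label{section:setup}

\subsection{The mixture model}

Fix a concentration parameter $\alpha>0$, component densities $p_\theta$, and a
prior density $\pi$ for $\theta$. Let $\Ac_t(n)$ be the set of unordered
partitions of $\{1,\dotsc,n\}$ into $t$ nonempty parts, called \emph{clusters}.
The DPM gives $A=\{A_1,\dotsc,A_t\}\in\Ac_t(n)$ the prior probability
$\alpha^t\prod_i(|A_i|-1)!/\alpha^{(n)}$, where
$\alpha^{(n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$. Each cluster then receives an
independent $\theta\sim\pi$, and its observations are drawn i.i.d.\ from
$p_\theta$. Writing $T_n$ for the number of clusters and $x_S=(x_j:j\in S)$, we
have
\begin{equation}
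\label{equation:model}
p(x_{1:n},T_n=t)=\frac{\alpha^t}{\alpha^{(n)}}\sum_{A\in\Ac_t(n)}\,
\prod_{i=1}^t(|A_i|-1)!\;m(x_{A_i}),
\end{equation}
where $m(x_S)=\int\prod_{j\in S}p_\theta(x_j)\,\pi(\theta)\,d\theta$. (The
partitions in \cite{MH13} are ordered and carry a factor $1/t!$, which gives the
same sum.) The letter $p$ refers to this model, while $\E$ and $\Var$ refer to the
actual distribution of the data.

\subsection{The standard normal case}

In the \emph{standard normal DPM}, $p_\theta$ is the $\Normal(\theta,1)$ density
and $\pi$ is the $\Normal(0,1)$ density. Put
$$\ell_\theta(x)=p_\theta(x)/p_0(x)=e^{\theta x-\theta^2/2},$$
so that $\E\,\ell_\theta(X)=1$ and $\E\,\ell_\theta(X)^2=e^{\theta^2}$ when
$X\sim\Normal(0,1)$. Let $h(x_S)=m(x_S)/\prod_{j\in S}p_0(x_j)$. Completing the
square gives
\begin{equation}
\label{equation:h}
h(x_S)=\int\prod_{j\in S}\ell_\theta(x_j)\,\pi(\theta)\,d\theta
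=\frac{1}{\sqrt{|S|+1}}\exp\bigg(\frac{(\sum_{j\in S}x_j)^2}{2(|S|+1)}\bigg).
\end{equation}
In particular, with $Z_n=n^{-1/2}\sum_{j=1}^nX_j$, every $S\subset\{1,\dotsc,n\}$
satisfies
\begin{equation}
\label{equation:bounds}
h(X_S)\geq\frac{1}{\sqrt{n+1}}\geq e^{-Z_n^2/2}\,h(X_{1:n}).
\end{equation}

\section{Elementary proof of severe inconsistency}
\label{section:proof}

The theorem of Miller and Harrison is the case $\alpha=1$ of the following result,
without the rate.

\begin{theorem}
\label{theorem:main}
Let $X_1,X_2,\dotsc$ be i.i.d.\ $\Normal(0,1)$. Under the standard normal DPM with
any $\alpha>0$, $\,p(T_n=1\mid X_{1:n})\to0$ in probability. In fact, it is
$O_P(1/\log n)$.
\end{theorem}

\begin{proof}
Let $n\geq2$. A partition with two clusters is $\{S,S^c\}$ for exactly one
nonempty $S\subset\{1,\dotsc,n-1\}$. Summing over these $S$, with $k=|S|$ and
$d\mu=w^{-1}dw\,\pi(\theta)\,d\theta$ on $(0,1)\times\R$, we get
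\begin{align*}
\frac{p(T_n=2\mid X_{1:n})}{p(T_n=1\mid X_{1:n})}
&\eqstack{a}\alpha\sum_S\frac{(k-1)!\,(n-k-1)!}{(n-1)!}\;
   \frac{h(X_S)\,h(X_{S^c})}{h(X_{1:n})}\\
&\geqstack{b}\alpha\,e^{-Z_n^2/2}\int\sum_S w^k(1-w)^{n-1-k}
   \prod_{j\in S}\ell_\theta(X_j)\,d\mu\\
&\eqstack{c}\alpha\,e^{-Z_n^2/2}\int\big(L_n-(1-w)^{n-1}\big)\,d\mu,
\end{align*}
where
$$L_n=L_n(w,\theta)=\prod_{j=1}^{n-1}\big(1-w+w\,\ell_\theta(X_j)\big).$$
Here (a) is Equation \ref{equation:model}. In (b), the ratio of factorials is
written as the beta integral $\int_0^1w^{k-1}(1-w)^{n-k-1}\,dw$, Equation
\ref{equation:h} is applied to $S$, and Equation \ref{equation:bounds} is applied
to $S^c$. Step (c) is the expansion of the product $L_n$, less the term for
$S=\varnothing$.

The integrand $F_n=L_n-(1-w)^{n-1}$ is nonnegative, so we may restrict the
integral to the rectangle
$$D_n=\big\{n^{-3/4}\leq w\leq n^{-2/3},\ |\theta|\leq1\big\},$$
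for which $\mu(D_n)=c\log n$ with a constant $c>0$. Uniformly on $D_n$, we have
$(1-w)^{n-1}\to0$ and, since the factors of $L_n$ are independent,
$$\E L_n=1,\qquad
\Var L_n=\big(1+w^2(e^{\theta^2}-1)\big)^{n-1}-1\leq\exp(2n^{-1/3})-1\to0.$$
Hence the $\mu$-average $M_n$ of $F_n$ over $D_n$ satisfies
$\E|M_n-1|\leq\sup_{D_n}\E|F_n-1|\to0$, and so $M_n\to1$ in probability. Since
$Z_n\sim\Normal(0,1)$ for every $n$,
\[
p(T_n=1\mid X_{1:n})\leq\frac{p(T_n=1\mid X_{1:n})}{p(T_n=2\mid X_{1:n})}
\leq\frac{e^{Z_n^2/2}}{\alpha\,c\,M_n\log n}=O_P(1/\log n).\qedhere
\]
\end{proof}

The proof also explains the inconsistency. The product $L_n$ is the likelihood
ratio of $(1-w)p_0+wp_\theta$ against $p_0$. A second component of weight
$1/n\ll w\ll1/\sqrt n$ is heavy enough to produce a cluster but too light to be
detected, and the measure $dw/w$ gives such weights a mass of order $\log n$.

Note that the variance must be taken with $\theta$ held fixed. The kernels
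$h(X_S)$ of the U-statistics in \cite{MH13}, in which $\theta$ has already been
integrated out, have infinite variance.

\section{Almost sure convergence}
\label{section:as}

Theorem \ref{theorem:main} used only one extra cluster. Allowing any number of
them gives a stronger conclusion, at the cost of two classical results.

The first is the stick-breaking form of the model \cite{Sethuraman} (see
\cite[Chapter 4]{GV}). Let $V_i\sim\mathrm{Beta}(\alpha,1)$ and $\theta_i\sim\pi$,
for $i\geq1$, be independent of each other and of the data, and let $\E_*$ denote
expectation over these variables alone. Then
$$p(x_{1:n})=\E_*\prod_{j=1}^nf(x_j),\qquad\text{where }\,
f=\sum_{i\geq1}V_1\cdots V_{i-1}(1-V_i)\,p_{\theta_i}.$$
The second is the law of the iterated logarithm \cite{HW}: for i.i.d.\ $Y_j$ with
mean $0$ and variance $\sigma^2<\infty$, almost surely
$\limsup_n|Y_1+\dotsb+Y_n|/\sqrt{2n\log\log n}=\sigma$.

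The exponent $\alpha/2$ below already appears, for compactly supported base
measures, in the high-probability bound on the marginal likelihood in
\cite[Theorem 1]{Ascolani}.

\begin{theorem}
In the setting of Theorem \ref{theorem:main}, with probability $1$,
$$p(T_n=1\mid X_{1:n})=O\big(n^{-\alpha/2}(\log n)^{\alpha+2}\big).$$
\end{theorem}

\begin{proof}
Write $f/p_0=(1-V_1)\,\ell_{\theta_1}+V_1r$, where
$r=\sum_{i\geq2}q_i\,\ell_{\theta_i}$ and $q_i=V_2\cdots V_{i-1}(1-V_i)$. Then
$V_1$, $\theta_1$ and $r$ are independent, and $\int r\,p_0=1$ almost surely.
Also, $r\in L^2(p_0)$ almost surely, because
$\|r\|_{L^2(p_0)}\leq\sum_{i\geq2}q_i\,e^{\theta_i^2/2}$ and therefore
$$\E_*\|r\|_{L^2(p_0)}^{1/2}\leq\sum_{i\geq2}\E_*\big(q_i^{1/2}e^{\theta_i^2/4}\big)
\leq\sqrt2\,\sum_{i\geq2}\big(\E_*V_1^{1/2}\big)^{i-2}<\infty.$$
So, given $r$, the variables $Y_j=r(X_j)-1\geq-1$ are i.i.d.\ with mean $0$ and
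finite variance.

Let $n\geq4$ and $w_n=1/(\sqrt n\log n)\leq1/2$, and put
$$\xi_n=\exp\Big(-w_n\Big|\sum_{j=1}^nY_j\Big|-w_n^2\sum_{j=1}^nY_j^2\Big).$$
Then
\begin{align*}
\frac{p(X_{1:n})}{\prod_jp_0(X_j)}
&\eqstack{a}\E_*\sum_{S\subset\{1,\dotsc,n\}}(1-V_1)^{|S|}\,h(X_S)
   \prod_{j\notin S}V_1\,r(X_j)\\
&\geqstack{b}e^{-Z_n^2/2}\,h(X_{1:n})\;\E_*\prod_{j=1}^n(1+V_1Y_j)\\
&\geqstack{c}e^{-Z_n^2/2}\,h(X_{1:n})\;w_n^\alpha\,\E_*\xi_n.
\end{align*}
In (a) we expand the product and integrate over $\theta_1$. In (b) we apply
Equation \ref{equation:bounds} and reassemble the product. In (c) we restrict to
the event $V_1\leq w_n$, which has probability $w_n^\alpha$, and use
$\log(1+y)\geq y-y^2$ for $y\geq-1/2$. Comparing with Equation
\ref{equation:model} for $t=1$ gives
$$p(T_n=1\mid X_{1:n})\leq\frac{\alpha\,(n-1)!}{\alpha^{(n)}}\cdot
\frac{e^{Z_n^2/2}}{w_n^\alpha\,\E_*\xi_n}.$$

The first factor is $\alpha\,\Gamma(\alpha)\Gamma(n)/\Gamma(n+\alpha)=O(n^{-\alpha})$.
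By the law of the iterated logarithm, almost surely $e^{Z_n^2/2}\leq(\log n)^2$
for all large $n$. The same law, with the ordinary strong law for $Y_j^2$, shows
that $\xi_n\to1$ almost surely given $r$. Since $0\leq\xi_n\leq1$, Fubini's
theorem and bounded convergence give $\E_*\xi_n\to1$ for almost every data
sequence. The bound is thus $O(n^{-\alpha}w_n^{-\alpha}\log^2n)$ almost surely, as
claimed.
\end{proof}

\end{document}
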